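\documentclass{amsart}

\usepackage{geometry,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\title[Simultaneous embedded resolution of non-degenerate families]{Simultaneous embedded resolution of generically Newton non-degenerate families of hypersurface singularities}
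\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A germ which is non-degenerate in the sense of Kouchnirenko has a toric embedded resolution, but this resolution may be destroyed when the germ specialises. To every Newton polyhedron $\Gamma_+\subset\RR^n$ we attach a toric modification for which the only obstruction is topological. If $\Gamma_+$ is convenient, the modification resolves exactly those germs supported in $\Gamma_+$ whose Milnor number equals the Newton number of $\Gamma_+$. Hence every $\mu$-constant deformation with non-degenerate general member has a simultaneous embedded resolution, in any dimension and with no condition on the special member. For non-degenerate families with non-isolated singularities we prove that a simultaneous embedded resolution exists if, and only if, there are no vanishing cycles. In particular, topological triviality is sufficient.
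\end{abstract}

\maketitle

\section{Introduction}

Let $F:(\CC^n\times\CC^k,0)\to(\CC,0)$ be a holomorphic germ, regarded as a family of functions $f_t=F(\cdot,t)$ with $f_0\not\equiv0$. A \emph{simultaneous embedded resolution} of $F$ is a proper modification $\Pi$ of a neighbourhood of the origin, with smooth source and biholomorphic over $\{F\neq0\}$, such that around every point of $\Pi^{-1}(0)$ there are coordinates $(y,t)$ in which $F\circ\Pi$ is a monomial in $y$. Its existence is one of the classical notions of equisingularity (see B.~Teissier \cite{Tei80} and J.~Lipman \cite{Lip00}). The basic problem is to compare it with the topological ones:

\begin{quote}
\emph{Does a topologically trivial family of hypersurfaces, or a family of isolated singularities with constant Milnor number $\mu$, admit a simultaneous embedded resolution?}
\end{quote}

For reduced plane curves the answer is yes, by Zariski's theory and the theorem of L\^e and Ramanujam \cite{LR76}. In higher dimensions the natural class to consider is that of Newton non-degenerate germs \cite{Kou76}. Such a germ is resolved by any regular subdivision of the normal fan of its Newton polyhedron \cite{Var76}. The difficulty is that the polyhedron may change at $t=0$, and that $f_0$ may become degenerate, while the topology stays the same.

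M.~Oka \cite{Oka89} treated certain deformations $f+tx^\alpha$ of surface singularities. M.~Leyton-\'Alvarez, H.~Mourtada and M.~Spivakovsky \cite{LMS22} stated a positive answer for $\mu$-constant families of isolated singularities \emph{all} of whose members are non-degenerate. Their construction rests on a criterion for the equality of two Newton numbers \cite[Theorem 2.25]{LMS22}, and F.~Selyanin showed that this criterion fails already for $n=4$ (\cite[Example 1.1]{Sel20}, see also \cite{Sel25}). He reports that the authors expect to close the gap, but we know of no published repair. For non-isolated singularities, C.~Eyral and M.~Oka \cite{EO17} proved Whitney equisingularity of non-degenerate families with constant Newton boundary, under a tameness condition on the non-compact faces.

Below we solve the problem, for every $n$, for families which are non-degenerate away from the special fibre. For isolated singularities (Theorems \ref{T1} and \ref{T2}) this proves the statement of \cite{LMS22} and removes its hypothesis on $f_0$. For arbitrary singularities (Theorem \ref{T3}) we obtain a necessary and sufficient condition, namely the absence of vanishing cycles. Families with degenerate general member are not considered.

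The resolution is explicit. Take the Newton polyhedron $\Gamma_+$ of the general member, cut off a thin layer along each coordinate hyperplane, and desingularise the normal fan of
\[ \Gamma_\varepsilon:=\Gamma_+\cap\{u_1\geqslant\varepsilon,\ldots,u_n\geqslant\varepsilon\} \]
by the standard algorithm. Wherever the transform of $f_0$ fails to be transversal to a torus orbit, the corresponding cone turns out to be a pyramid of height one with apex on a coordinate axis, and this supplies a vector field which trivialises the family. Pyramids of height one were linked with constancy of the Newton number in \cite{Oka89} and \cite{BKW19}, and were used to build resolutions in \cite{Oka89} and \cite{LMS22}. Here they are found in the fan of $\Gamma_\varepsilon$ rather than in $\Gamma_+$, and no classification of polyhedra is needed. They come from a Koszul complex over a Cohen--Macaulay toric ring, a tool which goes back to \cite{Kou76}.

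\section{Polyhedra and fans}

A \emph{Newton polyhedron} is a set $\Gamma_+=\conv(A_0+\RR^n_{\geqslant0})$ with $\varnothing\ne A_0\subset\ZZ^n_{\geqslant0}$. It is \emph{convenient} if it meets every coordinate axis. A \emph{critical zero} of a function is a point where the function and its differential both vanish. For a power series $f$ and a face $\Delta$, let $f_\Delta$ be the sum of the terms of $f$ with exponents in $\Delta$. The germ $f$ is \emph{non-degenerate} if $f_\Delta$ has no critical zero in $(\CC^*)^n$ for any compact face $\Delta$ of the Newton polyhedron generated by $\supp f$. If moreover $f(0)=0$ and this polyhedron $\Gamma_+$ is convenient, then by \cite{Kou76} $\mu(f)$ equals the \emph{Newton number}
\[ \nu(\Gamma_+):=\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}\,|I|!\,\operatorname{vol}_{|I|}\bigl(\RR^I_{\geqslant0}\setminus\Gamma_+\bigr). \]

Fix an arbitrary Newton polyhedron $\Gamma_+$. We use the language of toric varieties as in \cite{Ful93}, and identify rays with their primitive vectors. For a vertex $\alpha$ of $\Gamma_+$ put
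\[ I_\alpha:=\{i:\alpha_i=0\},\qquad C_\alpha:=\cone(\Gamma_+-\alpha)\supset\RR^n_{\geqslant0}. \]
The rays of the normal cone $C_\alpha^\vee$ which are orthogonal to $\alpha$ are the basis vectors $e_i$, $i\in I_\alpha$. Let $V_\alpha$ be the set of its other rays, so that $\langle v,\alpha\rangle>0$ for $v\in V_\alpha$. Define
\[ C^1_\alpha:=\{u\in\RR^n:\ u_i\geqslant1\text{ for }i\in I_\alpha,\ \ \langle v,u\rangle\geqslant0\text{ for }v\in V_\alpha\}\subset C_\alpha . \]

\begin{lemma}\label{L1}
For small $\varepsilon>0$ the normal fan $\Sigma_0$ of $\Gamma_\varepsilon$ does not depend on $\varepsilon$ and subdivides the normal fan of $\Gamma_+$. Its maximal cones are
\begin{equation}\label{cones}
\tau_{\alpha,m}=\cone\bigl(\{e_j: j\in I_\alpha,\ m_j=1\}\cup\{v\in V_\alpha:\langle v,m\rangle=0\}\bigr),
\end{equation}
where $\alpha$ is a vertex of $\Gamma_+$ and $m$ is a vertex of $C^1_\alpha$.
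\end{lemma}

\begin{proof}
The cone \eqref{cones} is the normal cone of $C_\alpha^1$ at $m$. For fixed $\alpha$ these cones cover $C_\alpha^\vee$, because $C_\alpha$ is the recession cone of $C^1_\alpha$. We have $\Gamma_\varepsilon\subset\alpha+\varepsilon C^1_\alpha$, and for small $\varepsilon$ the finitely many points $\alpha+\varepsilon m$ are distinct and belong to $\Gamma_\varepsilon$. So they are vertices of $\Gamma_\varepsilon$, with normal cones containing the $\tau_{\alpha,m}$. Since the $\tau_{\alpha,m}$ cover $\RR^n_{\geqslant0}$, these inclusions are equalities and there are no other vertices.
\end{proof}

We call a regular subdivision $\Sigma$ of $\Sigma_0$ \emph{adapted to $\Gamma_+$} if it has the following two properties.
\begin{enumerate}
\item[(A1)] $\cone(e_i:i\in I_\alpha)\in\Sigma$ for every vertex $\alpha$.
\item[(A2)] Let $e_i$ be a ray of $\tau\in\Sigma_0$, and let $b\in\ZZ^n$ satisfy $b_i=1$ and be orthogonal to all other rays of $\tau$. Then $b$ is orthogonal to every ray $v\neq e_i$ of $\Sigma$ lying in $\tau$.
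\end{enumerate}
Thus (A2) says that a pyramid of height one with apex $e_i$ is subdivided only along its base.

\begin{lemma}\label{L2}
Adapted fans exist. If $\Sigma$ is adapted to $\Gamma_+$ and $S\varsubsetneq\{1,\ldots,n\}$, then the cones of $\Sigma$ lying in $\{v_k=0\text{ for }k\in S\}$ form a fan adapted to the projection $\Gamma'_+$ of $\Gamma_+$ along $\RR^S$.
\end{lemma}

\begin{proof}
Apply the standard algorithm \cite[2.6]{Ful93}. First triangulate $\Sigma_0$ without adding rays. Then, as long as some $\cone(v_1,\ldots,v_l)$ is not regular, take the star subdivision at a non-zero lattice point $v=\sum\lambda_kv_k$ with $0\leqslant\lambda_k<1$. Regular cones are never subdivided. The cone in (A1) belongs to $\Sigma_0$, since it is a face of $\RR^n_{\geqslant0}$ on which the support function of $\Gamma_\varepsilon$ is the linear function $\varepsilon\sum v_i$. This gives (A1).

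Property (A2) follows by induction on the number of steps. If the new point $v$ lies in $\tau$, then so do all $v_k$ with $\lambda_k>0$. Hence the integer $\langle b,v\rangle$ equals $0$ or one of the $\lambda_k$, and so it is $0$.

Finally, $\Gamma'_\varepsilon$ is the projection of $\Gamma_\varepsilon$, so its normal fan consists of the cones of $\Sigma_0$ lying in the given subspace. Every vertex of $\Gamma'_+$ is the image of a vertex of $\Gamma_+$, so (A1) is inherited. For (A2), extend $b$ by zeros.
\end{proof}

The next lemma is a case of the known fact that conic divisorial ideals are Cohen--Macaulay \cite{BG03}. We include the short proof.

\begin{lemma}\label{L3}
Let $J\subset I_\alpha$, let $r\geqslant1$ be an integer, and put
\[ M:=\{u\in\tfrac1r\ZZ^n: u_j\in\ZZ\text{ for }j\in J\},\qquad R:=\CC[C_\alpha\cap M]. \]
For $L\subset J$, the ideal $\fn_L\subset R$ spanned by the monomials $x^u$ with $u_j\geqslant1$ for all $j\in L$ is a maximal Cohen--Macaulay $R$-module.
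\end{lemma}

\begin{proof}
Put $w:=\delta(\sum_{j\in L}e_j-\lambda\alpha)$, choosing first a large integer $\lambda$ and then a small rational $\delta>0$, so that $-1/r<\langle v,w\rangle\leqslant0$ for $v\in V_\alpha$. Then $\fn_L$ is spanned by the $x^u$ with $u\in(w+C_\alpha)\cap M$. The domain $\CC[C_\alpha\cap(M+\ZZ w)]$ is finite over $R$, and it is Cohen--Macaulay by Hochster's theorem on normal affine semigroup rings \cite{Hoc72}. As an $R$-module it splits according to the cosets of $M$, and the summand of the coset $-w+M$ is $x^{-w}\fn_L$.
\end{proof}

From now on $\Sigma$ is adapted to $\Gamma_+$ and $\pi:X\to\CC^n$ is the associated toric modification. Let $\fa$ be the ideal generated by the $x^a$ with $a\in\Gamma_+\cap\ZZ^n$. Let $U:=\bigcup_\alpha\{x^\alpha\neq0\}$ be the complement of its zero set. By (A1), $\pi$ is an isomorphism over $U$. On the chart of a cone contained in $C_\alpha^\vee$ the ideal $\fa\OO_X$ is generated by $x^\alpha$. So $E:=X\setminus\pi^{-1}(U)$ is a normal crossing divisor, possibly empty. By \emph{strata} of $X$ we mean the sets of points lying on a given collection of components of $E$ and on no others. Each stratum is a union of torus orbits, in general of several.

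Let $x^\circ\in\CC^n$ and $f\in\fa\OO_{x^\circ}$. On a chart as above, $f\circ\pi=x^\alpha g$ with $g$ holomorphic. We say that \emph{$\pi$ resolves $f$ over $x^\circ$} if no point $p\in\pi^{-1}(x^\circ)$ is a critical zero of the restriction of $g$ to the stratum of $p$. This property passes to deformations.

\begin{lemma}\label{L4}
Suppose that $f(x^\circ)=0$ and that $\pi$ resolves $f$ over $x^\circ$. Let $\Phi(x,s)\in\fa\OO_{(x^\circ,0)}$ be any holomorphic family with $\Phi(\cdot,0)=f$. Then $\pi\times\mathrm{id}$ is a simultaneous embedded resolution of $\Phi$ at $(x^\circ,0)$. In particular, near $(x^\circ,0)$ there are no points with $d_x\Phi=0$ and $\Phi\neq0$.
\end{lemma}

\begin{proof}
Near $p\in\pi^{-1}(x^\circ)$ write $E=\{y_1\cdots y_l=0\}$ and $\Phi(\pi(y),s)=y_1^{\kappa_1}\cdots y_l^{\kappa_l}g(y,s)$ with all $\kappa_j>0$. If $g(p,0)=0$, then $y_1,\ldots,y_l,g,s$ are part of a coordinate system. If $g(p,0)\neq0$, then $l\geqslant1$ and a root of $g$ can be absorbed into $y_1$. The last assertion holds because $\pi$ is proper and surjective, and a non-constant monomial has no critical points off its zero set.
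\end{proof}

\section{The main Theorems}

We begin with isolated singularities.

\begin{theorem}\label{T1}
Let $\Gamma_+\neq\RR^n_{\geqslant0}$ be a convenient Newton polyhedron, and let $\pi$ be given by a fan adapted to $\Gamma_+$. For every germ $f$ with $\supp f\subset\Gamma_+$, the modification $\pi$ resolves $f$ over $0$ if, and only if, $\mu(f)=\nu(\Gamma_+)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $F:(\CC^n\times\CC^k,0)\to(\CC,0)$, with $F(0,t)\equiv0$, be a $\mu$-constant family of isolated singularities at the origin. If $f_t$ is non-degenerate for a dense set of parameters $t$, then $F$ admits a simultaneous embedded resolution which is an isomorphism outside $\{0\}\times\CC^k$.
\end{theorem}

\begin{remark}
The germ $f$ in Theorem \ref{T1} may be degenerate, and its own Newton polyhedron may be smaller than $\Gamma_+$. Conditions for the equality $\mu(f)=\nu(\Gamma_+)$ in terms of the partial derivatives of $f$ were given by C.~T.~C.~Wall \cite{Wal99} and P.~Mondal \cite{Mon21}. We do not use them.
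\end{remark}

\begin{example}
The family of Morse functions
\[ f_t=x_1(x_3+x_4)+x_2(x_3-x_4)+x_1^3+x_2^3+x_3^5+x_4^5+t\,x_3^2x_4^2 \]
realises Selyanin's counterexample to the criterion of \cite{LMS22}. The normal cone of the new vertex $\alpha=(0,0,2,2)$ has the five rays $e_1$, $e_2$, $v_0=(3,3,1,1)$, $v_1=(8,8,2,3)$, $v_2=(8,8,3,2)$, and it is not a pyramid. The fan $\Sigma_0$ cuts it into the two regular cones $\cone(e_1,e_2,v_0,v_j)$, $j=1,2$. In the chart of the first one,
\[ f_t\circ\pi=y_3^4y_4^{10}\bigl(t+y_1(1+y_4)+y_2(1-y_4)+y_3(1+y_4^5)+y_3^5y_4^{14}(y_1^3+y_2^3)\bigr). \]
The field $\partial/\partial y_1+\partial/\partial y_2$ is tangent to $E=\{y_3y_4=0\}$, and its derivative of the bracket equals $2$ on $E$. The choice of the subdivision matters: no fan containing the ray $(4,4,1,1)$ will do, since the order of $f_t$ along its divisor is $5$ for $t=0$ and $4$ for $t\neq0$.
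\end{example}

Now let $F:(\CC^n\times\CC,0)\to(\CC,0)$ have arbitrary singularities, and let $\Gamma_+$ be the Newton polyhedron generated by $\bigcup_t\supp f_t$. We call $F$ \emph{generically non-degenerate} if for every face $\Delta$ of $\Gamma_+$, compact or not and including $\Gamma_+$ itself, the function $F_\Delta(x,t):=(f_t)_\Delta(x)$ has no critical zero in $(\CC^*)^{n+1}$ near the origin. Only points with $t\neq0$ enter this condition.

\begin{remark}\label{R2}
The condition holds in each of the following cases.
\begin{enumerate}[(a)]
\item $F$ is non-degenerate as a germ in $n+1$ variables. Otherwise the curve selection lemma would give an arc of critical zeros of $F_\Delta$ in the torus, and its leading coefficients would form a critical zero of a compact face function of $F$.
\item $F=f+th$, where $f$ is \emph{any} germ supported in $\Gamma_+$ and $h$ is a polynomial with Newton polyhedron $\Gamma_+$ and general coefficients. Here one applies Sard's theorem to $F_\Delta/(tx^\alpha)$, where $\alpha$ is a vertex of $\Delta$.
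\end{enumerate}
\end{remark}

\begin{theorem}\label{T3}
Let $F$ be generically non-degenerate with $f_0\not\equiv0$, and let $\pi$ be given by a fan adapted to $\Gamma_+$. The following conditions are equivalent:
\begin{enumerate}
\item\label{c1} $\pi$ resolves $f_0$ over $0$;
\item\label{c2} $F$ admits a simultaneous embedded resolution;
\item\label{c3} the family has no vanishing cycles, that is, for every zero $x^\circ$ of $f_0$ near $0$ the set $\{x: f_t(x)=0,\ |x-x^\circ|\leqslant\rho\}$ has the rational cohomology of a point for $0<|t|\ll\rho\ll1$;
\item\label{c4} $|\partial F/\partial t|\leqslant \mathrm{const}\cdot|d_xF|$ near the origin.
\end{enumerate}
When they hold, $\pi\times\mathrm{id}$ is a simultaneous embedded resolution of $F$.
\end{theorem}

\begin{example}\label{E2}
Topological triviality cannot be added to this list. The germ $F=y^3+tyz^2+xz^3$ is non-degenerate. It satisfies (\ref{c4}): compare $yz^2$ with $\partial F/\partial x$ if $|y|\leqslant|z|$, and with $\partial F/\partial y$ otherwise. However, the number of local branches of $\{f_t=0\}$ at $(x,0,0)$ is the number of distinct roots of $w^3+tw+x$. Points with exactly two branches therefore exist for $t\neq0$ and not for $t=0$.
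\end{example}

\section{Proof of the Theorems}

All three theorems follow from one statement, valid for an arbitrary Newton polyhedron. Let $\cA$ be the finite set of all points $\alpha$ and $\alpha+e_i$, where $\alpha$ is a vertex of $\Gamma_+$ and $1\leqslant i\leqslant n$. For $f\in\fa\OO_{x^\circ}$ and $c\in\CC^{\cA}$ put
\[ f^c:=f+\sum_{a\in\cA}c_ax^a,\qquad Z:=\{(c,x): x\in U,\ df^c(x)=0\}. \]
For fixed $x\in U$ the affine map $c\mapsto(f^c(x),df^c(x))$ is onto $\CC^{n+1}$. Hence $Z$ is a manifold of dimension $|\cA|$, and the points with $f^c(x)\neq0$ are dense in it.

\begin{proposition}
Let $f(x^\circ)=0$. Then $\pi$ resolves $f$ over $x^\circ$ if, and only if, $(0,x^\circ)\notin\overline Z$.
\end{proposition}

\begin{proof}
The `only if' part follows from Lemma \ref{L4} and the density just noted. Assume that $(0,x^\circ)\notin\overline Z$, and let $p\in\pi^{-1}(x^\circ)$ be a zero of $g$. It is enough to find a holomorphic vector field $\xi$ near $p$, tangent to every component of $E$, with $(\xi g)(p)\neq0$. We write $\partial_i$ for $\partial/\partial x_i$.

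\medskip
\textbf{1.} \emph{Notation.} Let $\sigma\in\Sigma$ be the cone whose orbit contains $p$, and let $\tau$ be the smallest cone of $\Sigma_0$ containing $\sigma$. Choose a maximal cone $\tau_{\alpha,m}\supset\tau$ as in Lemma \ref{L1}, and take $g=f/x^\alpha$. Put $J:=\{j\in I_\alpha:m_j=1\}$. Define $M$, $R$ and $\fn_L$ as in Lemma \ref{L3}, with $r$ chosen so that $m\in M$. Then $x^m\in\fn_J$.

The variety $X'_\sigma:=\Spec\CC[\sigma^\vee\cap M]$ is a finite cover of the chart $X_\sigma\subset X$, and it maps to $\Spec R$. Choose $p'\in X'_\sigma$ over $p$ and let $q\in\Spec R$ be its image, which lies over $x^\circ$. Let $A$ be the analytic local ring of $\CC^\cA\times\Spec R$ at $(0,q)$. It is a normal domain of dimension $|\cA|+n$, and by Lemma \ref{L3} the ideals $\fn_LA$ are maximal Cohen--Macaulay $A$-modules. Put
\[ g_i:=x^{-\alpha}\,x_i\partial_if^c\qquad(1\leqslant i\leqslant n). \]
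Writing $f^c$ as a finite sum $\sum h_ax^a$ with $a\in\Gamma_+$ and $h_a$ holomorphic, we get
\[ g_i=\sum_a\bigl(a_ih_a\,x^{a-\alpha}+(\partial_ih_a)\,x^{a+e_i-\alpha}\bigr). \]
Thus $g_i\in A$, and moreover:
\begin{equation}\label{gi}
\text{for $i\in J$, $g_i$ is a combination of monomials $x^b$ with $b\in C_\alpha\cap\ZZ^n$ and $b_i\geqslant1$.}
\end{equation}
So we can form the $A$-module
\[ H:=\fn_JA\Big/\sum_{i=1}^ng_i\,\fn_{J\setminus\{i\}}A . \]

\textbf{2.} \emph{A Koszul complex.}

\begin{claim}
Multiplication by $x^\alpha$ is injective on $H$.
\end{claim}

Let $\mathfrak g:=(g_1,\ldots,g_n)\subset A$. We first show that
\begin{equation}\label{heights}
\hgt\mathfrak g\geqslant n,\qquad\hgt(\mathfrak g+x^\alpha A)\geqslant n+1,
\end{equation}
where the unit ideal has infinite height. The torus orbits $O_\Delta\subset\Spec R$ correspond to the faces $\Delta\ni\alpha$ of $\Gamma_+$, and $\dim O_\Delta=\dim\Delta$. At a point $z\in O_\Delta$ the map $c\mapsto(g_1,\ldots,g_n)$ is affine, with linear part
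\[ c\longmapsto\sum_{a\in\cA\cap\Delta}c_a\,x^{a-\alpha}(z)\,a . \]
All the numbers $x^{a-\alpha}(z)$ here are non-zero, and $\cA\cap\Delta$ has the same linear span as $\Delta$. So the rank is $\dim\Delta$ if $0$ lies in the affine hull of $\Delta$, and $\dim\Delta+1$ otherwise. The first case occurs exactly when $\alpha$ lies in the face $\cone(\Delta-\alpha)$ of $C_\alpha$, that is, when $x^\alpha\neq0$ on $O_\Delta$. Therefore the zero set of $\mathfrak g$ has dimension at most $|\cA|$ over every orbit, and at most $|\cA|-1$ over the orbits where $x^\alpha=0$. This proves \eqref{heights}.

Let $\theta_1,\ldots,\theta_n$ be a basis of $A^n$ and put $\theta_L:=\bigwedge_{i\in L}\theta_i$. Consider the submodules
\[ K^l:=\bigoplus_{L\subset\{1,\ldots,n\},\ |L|=l}\fn_{L\cap J}A\cdot\theta_L\ \subset\ \textstyle\bigwedge^lA^n . \]
By \eqref{gi} they form a complex under exterior multiplication by $\sum g_i\theta_i$, and $H^n(K)=H$. Contraction with the $i$-th dual basis vector preserves $K$ and is a homotopy between $g_i$ and $0$. So $\mathfrak g$ annihilates the cohomology of $K$. At every prime $\mathfrak p\supset\mathfrak g$ all the modules $K^l_{\mathfrak p}$ have depth $\hgt\mathfrak p\geqslant n$.

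We now use the acyclicity lemma \cite[I.1.8]{PS73}. It says that a complex $0\to P_n\to\cdots\to P_0$ of finite modules over a Noetherian local ring is exact in positive degrees, provided that for each $i>0$ one has $\depth P_i\geqslant i$ and $H_i(P)$ is zero or of depth zero. If $\bigoplus_{l<n}H^l(K)$ were non-zero, localising at a minimal prime of its support would contradict this lemma. Hence
\[ 0\to K^0\to\cdots\to K^n\to H\to0 \]
is exact, and $\depth H_{\mathfrak p}\geqslant\hgt\mathfrak p-n$ for all $\mathfrak p\supset\mathfrak g$. Consequently every associated prime of $H$ contains $\mathfrak g$ and has height $n$. By \eqref{heights} it does not contain $x^\alpha$. The Claim is proved.

\medskip
\textbf{3.} \emph{The class of $x^m$ in $H$ is zero.} Since $(0,x^\circ)\notin\overline Z$, the function $x^\alpha$ vanishes at all common zeros of the $\partial_if^c$ near $(0,x^\circ)$. By the Nullstellensatz, $x^{k\alpha}=\sum_i\psi_i\,\partial_if^c$ for some $k$ and some holomorphic germs $\psi_i(c,x)$. Hence, for every $l\geqslant1$,
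\[ x^{(k+l-1)\alpha}\,x^m=\sum_i\psi_i\,x^{m-e_i+l\alpha}\,g_i . \]
We have $m_j\geqslant1$ for \emph{all} $j\in I_\alpha$, and $\langle v,\alpha\rangle>0$ for $v\in V_\alpha$. So for large $l$ each exponent $m-e_i+l\alpha$ lies in $C_\alpha$, and $x^{m-e_i+l\alpha}\in\fn_{J\setminus\{i\}}$. Thus a power of $x^\alpha$ kills the class of $x^m$, and by the Claim this class is zero.

\medskip
\textbf{4.} \emph{The vector field.} From now on put $c=0$. By step 3, near $p'\in X'_\sigma$ the constant $1$ is a combination, with holomorphic coefficients, of functions
\[ x^{u-m}g_i,\qquad\text{where } u\in C_\alpha\cap M\text{ and }u_j\geqslant1\text{ for }j\in J\setminus\{i\}. \]
By \eqref{cones}, the vector $u-m$ is non-negative on every ray of $\tau_{\alpha,m}$, with one exception: if $i\in J$ and $u_i=0$, it takes the value $-1$ on $e_i$. In view of \eqref{gi}, all the functions $x^{u-m}g_i$ are therefore holomorphic at $p'$. So one of them does not vanish at $p'$. Fix it. There are two possibilities.

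\smallskip
\textbf{a)} $u-m\in\sigma^\vee$. Then $g_i(p)\neq0$. The field $\xi:=x_i\partial_i$ is tangent to all orbits, and $\xi g=g_i-\alpha_ig$ is non-zero at $p$.

\smallskip
\textbf{b)} $u-m\notin\sigma^\vee$. Then $i\in J$, $u_i=0$, and $e_i$ is a ray of $\tau$. By \eqref{gi} there is $b\in C_\alpha\cap\ZZ^n$ with $b_i\geqslant1$ and $x^{u-m+b}(p')\neq0$. The vector $u-m+b$ is non-negative on $\tau$ and vanishes on $\sigma$. Since $\sigma$ meets the relative interior of $\tau$, it vanishes on $\tau$. Evaluating on $e_i$ gives $b_i=1$. On every other ray of $\tau$ both $u-m$ and $b$ are non-negative, so both vanish.

Thus $\tau$ is a pyramid as in (A2), and $b$ is orthogonal to all rays of $\sigma$ other than $e_i$. Since $b=m-u$ on $\sigma$, it is not identically zero there, so $e_i$ is a ray of $\sigma$. Put $\xi:=x^{-b}x_i\partial_i$. For $w\in\sigma^\vee\cap\ZZ^n$ we have $\xi x^w=w_i\,x^{w-b}$, and $w-b\in\sigma^\vee$ whenever $w_i\neq0$. Hence $\xi$ is regular on $X_\sigma$. It preserves the ideal of the divisor of each ray $v\neq e_i$ of $\sigma$, because $\langle v,b\rangle=0$. The divisor of $e_i$ is not a component of $E$, because $\alpha_i=0$. Finally,
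\[ \xi g=x^{-b}g_i=\frac{x^{u-m}g_i}{x^{u-m+b}} \]
does not vanish at $p'$, hence not at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $U=\CC^n\setminus\{0\}$. By Sard's theorem, for a dense set of $c$ the germ $f^c$ is non-degenerate with Newton polyhedron $\Gamma_+$, so that $\mu(f^c)=\nu(\Gamma_+)$. By semicontinuity, $\mu(f^c)\geqslant\nu(\Gamma_+)$ for all $c$. Recall also that if $\mu(f)<\infty$, then for small $c$ the Milnor numbers of the critical points of $f^c$ in a fixed small ball add up to $\mu(f)$.

If $\mu(f)=\nu(\Gamma_+)$, it follows that $f^c$ has no critical point in the punctured ball, so $(0,0)\notin\overline Z$. Conversely, if $(0,0)\notin\overline Z$, then $\mu(f)<\infty$ and $\mu(f^c)=\mu(f)$ for all small $c$, so $\mu(f)=\nu(\Gamma_+)$. It remains to apply the Proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu\geqslant1$ be the common Milnor number. Put $N:=2\mu+1$ and
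\[ \widetilde F:=F+\sum_i\lambda_ix_i^N,\qquad \widetilde f_t:=\widetilde F(\cdot,t). \]
Every $f_t$ is $(\mu+1)$-determined, so $\mu(\widetilde f_t)=\mu$. Choose $t^*$ such that $f_{t^*}$ is non-degenerate and its Newton polyhedron contains the supports of all $f_t$. This is possible because the second condition holds on a dense open set.

For general $\lambda$, the Newton polyhedron $\Gamma_+$ of $\widetilde f_{t^*}$ is convenient and contains the supports of all $\widetilde f_t$. Moreover, $\widetilde f_{t^*}$ is non-degenerate. Indeed, a compact face containing none of the points $Ne_i$ carries a face function of $f_{t^*}$, and Sard's theorem applies to the other faces. Hence $\mu(\widetilde f_0)=\mu=\nu(\Gamma_+)$. By Theorem \ref{T1} and Lemma \ref{L4}, $\pi\times\mathrm{id}$ is a simultaneous embedded resolution of $\widetilde F$, and it is an isomorphism outside $\{0\}\times\CC^k$.

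It remains to see that $\widetilde F$ and $F$ differ by a change of coordinates. Let $\mathfrak j:=(\partial_1F,\ldots,\partial_nF)$ and $\mathfrak m:=(x_1,\ldots,x_n)$ in $\CC\{x,t\}$. The quotient by $\mathfrak j$ is a free $\CC\{t\}$-module of rank $\mu$. Since the Milnor number is constant, the zero set of $\mathfrak j$ is $\{x=0\}$. So the $x_i$ act on this module as commuting nilpotent operators, and $\mathfrak m^\mu\subset\mathfrak j\subset\mathfrak m$. Thus $\widetilde F-F\in\mathfrak m\,\mathfrak j^2$. Under this condition Tougeron's implicit function theorem \cite[III.3.2]{Tou72} gives $\eta_1,\ldots,\eta_n\in\mathfrak m\,\mathfrak j\subset\mathfrak m^2$ with $\widetilde F(x,t)=F(x+\eta,t)$. The map $(x,t)\mapsto(x+\eta,t)$ is the required automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The implication (\ref{c1})$\Rightarrow$(\ref{c2}) and the final assertion follow from Lemma \ref{L4}.

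Let $\Pi$ be a simultaneous embedded resolution. In the coordinates $(y,t)$ of the definition, $\partial(F\circ\Pi)/\partial t=0$. By the chain rule and the properness of $\Pi$, this gives (\ref{c4}). Next, let $j$ be the inclusion of $\{F\neq0\}$ and $\tilde\jmath$ that of its preimage. Then $j_!\QQ=R\Pi_*\tilde\jmath_!\QQ$. The sheaf $\tilde\jmath_!\QQ$ has no vanishing cycles with respect to $t$, since locally it is independent of $t$. Vanishing cycles commute with proper direct images, so $j_!\QQ$ has none. Neither has the constant sheaf on $\CC^{n+1}$, and hence neither has the constant sheaf on $\{F=0\}$. This is (\ref{c3}).

Now assume that (\ref{c1}) fails. We shall show that both (\ref{c3}) and (\ref{c4}) fail in any small polydisc $\Omega\times D$ around the origin. Put $D^*:=D\setminus\{0\}$, and write $F(\pi(y),t)=x^\alpha g(y,t)$ on each chart.

\medskip
\textbf{1.} \emph{Choice of a slice.} The restriction of $g$ to the product of an orbit with $D$ pulls back, under the projection of $(\CC^*)^n$ onto the orbit, to $F_\Delta/x^\alpha$ for a face $\Delta$. Every point of the orbit lying over $\Omega$ is the projection of a point of $\Omega\cap(\CC^*)^n$. So generic non-degeneracy implies that, over $\Omega$, the function $g$ has no critical zero on $T\times D^*$, for any stratum $T$ of $X$.

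Let $B\subset\Omega$ be the set of points over which $\pi$ does not resolve $f_0$. It is the image of the common zero set of $g(\cdot,0)$ and of its derivatives along the vector fields tangent to $E$. As $\pi$ is proper, $B$ is analytic. Moreover, $0\in B\subset\{f_0=0\}$.

By \cite{Hir77} there is a Whitney stratification of $\Omega\times D$ in which $\{F=0\}$, $\{t=0\}$ and $B\times\{0\}$ are unions of strata, and which satisfies Thom's condition $a_F$. Choose a stratum $B^\circ\times\{0\}$ open in $B\times\{0\}$, of dimension $d<n$. Choose a set $S$ of $d$ indices such that $x_S:=(x_k)_{k\in S}$ is a coordinate system on an open part of $B^\circ$. By Sard's theorem, this open part contains a point $x^\circ$ with $x^\circ_S\in(\CC^*)^S$ such that $x_S^\circ$ is a regular value of $x_S\circ\pi$ on each of the manifolds
\begin{equation}\label{mfds}
\{g(\cdot,0)=0\}\cap T\setminus\pi^{-1}(B)\qquad\text{and}\qquad\{g=0\}\cap(T\times D^*).
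\end{equation}

Let $Y:=\{x_S=x^\circ_S\}\cong\CC^{n-d}$. By Lemma \ref{L2}, over $\CC^{n-d}\times(\CC^*)^S$ the map $\pi$ is the product of the identity of $(\CC^*)^S$ with a modification $\pi'$ given by a fan adapted to $\Gamma'_+$. We claim that
\begin{equation}\label{isol}
\text{for $(x,t)\in Y\times D$ near $(x^\circ,0)$:}\quad\pi'\text{ resolves }f_t|_Y\text{ over }x\iff(x,t)\neq(x^\circ,0).
\end{equation}
For $t=0$ this follows from the choice of $x^\circ_S$ for the first manifolds in \eqref{mfds}, since $x^\circ$ is an isolated point of $B\cap Y$. For $t\neq0$, cut the second manifolds in \eqref{mfds} by $x_S=x_S^\circ$. By the curve selection lemma, the function $t$ has no critical points on these transversal sections near the compact set $\pi^{-1}(x^\circ)\times\{0\}$. This gives \eqref{isol}.

\medskip
\textbf{2.} \emph{A polar curve.} Define $\cA'$ and $U'\subset Y$ from $\Gamma'_+$, and put
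\[ \mathcal Z:=\{(c,x,t)\in\CC^{\cA'}\times (U'\cap\Omega)\times D:\ d(f_t|_Y)^c(x)=0\}. \]
Its closure is analytic of pure dimension $|\cA'|+1$. By the Proposition and \eqref{isol}, it contains $(0,x^\circ,0)$. Hence $\overline{\mathcal Z}\cap\{c=0\}$ contains an irreducible curve germ $\gamma$ through $(x^\circ,0)$.

Let $(x,t)\neq(x^\circ,0)$ be a point of $\gamma$. If $f_t(x)$ were zero, then \eqref{isol} and Lemma \ref{L4} would give $(0,x,t)\notin\overline{\mathcal Z}$, since the points with non-zero critical value are dense in $\mathcal Z$. Therefore
\begin{equation}\label{polar}
d(f_t|_Y)(x)=0\quad\text{and}\quad f_t(x)\neq0\qquad\text{on }\gamma\setminus\{(x^\circ,0)\}.
\end{equation}
Thus $F|_\gamma$ is not constant, and its differential is $(\partial F/\partial t)\,dt$. So neither $t$ nor $\partial F/\partial t$ vanishes identically on $\gamma$.

\medskip
\textbf{3.} \emph{Condition (\ref{c4}) fails.} At the points of $\gamma$ the covector $dF$ involves only $dt$ and the $dx_k$, $k\in S$. By condition $a_F$, its limiting direction at $(x^\circ,0)$ annihilates the tangent space of $B^\circ\times\{0\}$. On this space $dt$ vanishes and the $dx_k$, $k\in S$, are independent. So the limiting direction is that of $dt$, which means that $|d_xF|=o(|\partial F/\partial t|)$ along $\gamma$.

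\medskip
\textbf{4.} \emph{Condition (\ref{c3}) fails.} The submanifold $Y\times D$ is transversal to the stratum $B^\circ\times\{0\}$, hence to all nearby strata. Vanishing cycles commute with restriction to such a submanifold \cite[Section 4.3]{Sch03}. So it suffices to show that $\chi(\mathbb B\cap f_t^{-1}(0))\neq1$ for $0<|t|\ll\rho$, where $\mathbb B\subset Y$ is the closed ball of small radius $\rho$ around $x^\circ$. We count cells in the manner of \cite{Sie91}.

Away from $\pi'^{-1}(x^\circ)$, the divisor of $f_0\circ\pi'$ has normal crossings by \eqref{isol}. For small $\rho$, the number $\rho^2$ is a regular value of $|x-x^\circ|^2\circ\pi'$ on all intersections of its components. By Lemma \ref{L4}, near each point of this divisor over $\partial\mathbb B$ the pull-back of $F$ is a monomial in suitable coordinates $(y,t)$. The level sets of a monomial contain all directions of the coordinates that do not occur in it. Hence there is $\eta>0$ such that, for small $t$ and $0<|w|\leqslant\eta$, the fibres $Y\cap\{f_t=w\}$ are smooth along $\partial\mathbb B$ and transversal to it.

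Decreasing $\eta$, we may assume that $f_0|_{\mathbb B}$ has no critical values with $0<|w|\leqslant\eta$, and that the tube $\mathbb B\cap\{|f_0|\leqslant\eta\}$ is contractible. For $|t|\ll\eta$ the tube $\mathbb T_t:=\mathbb B\cap\{|f_t|\leqslant\eta\}$ is homeomorphic to it, by Ehresmann's theorem.

Fix a small $t\neq0$, and consider the critical points of $f_t|_Y$ in $\mathbb T_t$ with non-zero value. None lies on the boundary of the tube. By \eqref{isol} and Lemma \ref{L4}, they do not accumulate on $\{f_t=0\}$. So they form a compact analytic set, which is finite, and it is non-empty by \eqref{polar}. Let $\ell>0$ be the sum of their Milnor numbers. Up to homotopy, $\mathbb T_t$ is obtained from $\mathbb B\cap f_t^{-1}(0)$ by attaching $\ell$ cells of dimension $n-d$. Therefore
\[ \chi\bigl(\mathbb B\cap f_t^{-1}(0)\bigr)=1-(-1)^{n-d}\,\ell\neq1 .\qedhere \]
\end{proof}

\begin{corollary}
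Let $F$ be generically non-degenerate with $f_0\not\equiv0$; for instance, let $F$ be non-degenerate as a germ in $(x,t)$. Suppose that the germ $\{F=0\}$ is homeomorphic to $\{f_0=0\}\times(\CC,0)$ by a homeomorphism preserving $t$. Then $\pi\times\mathrm{id}$ is a simultaneous embedded resolution of $F$, and also of every other deformation of $f_0$ supported in $\Gamma_+$.
\end{corollary}

\begin{proof}
The vanishing cycles of $t$ on $\{F=0\}$ depend only on the topology of this function, and they are zero for a product. So condition (\ref{c3}) of Theorem \ref{T3} holds, hence so does (\ref{c1}), and Lemma \ref{L4} applies.
\end{proof}

\begin{remark}
The homeomorphism in the Corollary need not extend to the ambient space, and there is no restriction on the dimension of the singular locus. By Example \ref{E2} the converse is false.
\end{remark}

\end{document}
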